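# Balanced Gray codes for triangulations, combinations and adjacent transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner, Kleist, Mütze and Sering introduced rainbow cycles in flip graphs as a first step towards balanced Gray codes for objects other than bitstrings. For all large $n$ we construct such codes for triangulations of a convex $n$-gon, for the $k$-subsets of $[n]$, and for permutations under adjacent transpositions. For large $n$ we also determine exactly when the associahedron has an $r$-rainbow cycle. Finally, we prove their conjecture on 1-rainbow cycles of subsets for every odd $n$.

## 1. Introduction

We consider three flip graphs.

- The *associahedron* $\mathcal A_n$ has as vertices the $\mathrm{Cat}_{n-2}$ triangulations of a convex $n$-gon. An edge flips one of the $D=n(n-3)/2$ diagonals.
- The *Johnson graph* $J(n,k)$ has as vertices the $k$-subsets of $[n]$. An edge exchanges $x$ for $y$ and has colour $xy$.
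- The *permutahedron* has as vertices the permutations of $[n]$. An edge swaps positions $i,i+1$ and has colour $i$.

A cycle is *$r$-rainbow* if it inserts every diagonal, or uses every colour, exactly $r$ times.

### Previous results

Balanced Gray codes for bitstrings are classical [2].

Felsner, Kleist, Mütze and Sering [4] found 1- and 2-rainbow cycles in $\mathcal A_n$ and asked about larger $r$. Lauff and Tiemens [8] obtained all multiples of 4 up to $\Theta(2^{n/2}/n^6)$. Their cycles visit about $2^{n/2}$ of the roughly $4^n$ triangulations.

For odd $n$, the paper [4] gives a balanced Hamilton cycle in $J(n,2)$ and 1-rainbow cycles for $k<n/3$. It conjectures that 1-rainbow cycles exist for all $2\le k\le n-2$. The question of balanced Hamilton cycles for general $k$ is recorded in Mütze's survey [11, §4].

For permutations, balanced codes are known with all transpositions [8] and with cyclically adjacent transpositions [5, 8]. For the permutahedron itself, [8] gives 2-rainbow cycles and, for odd $n$, 3-rainbow cycles. For non-crossing perfect matchings, $r$-rainbow cycles do not exist for large $r$ [10].

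### New results

There is an absolute constant $n_0$ such that Theorems 1–3 hold for all $n\ge n_0$.

**Theorem 1.** Let $N=\mathrm{Cat}_{n-2}$.

(a) $\mathcal A_n$ has an $r$-rainbow cycle if and only if $1\le r\le N/D$.

(b) For every integer $L$ with $2^{n/40}\le L\le N$, some cycle of length $L$ inserts every diagonal $\lfloor L/D\rfloor$ or $\lceil L/D\rceil$ times. In particular, $\mathcal A_n$ has a balanced Hamilton cycle.

The graph $\mathcal A_n$ contains the product of a 5-cycle and a cube of dimension $\lfloor (n-5)/2\rfloor$, which supplies all shorter lengths from 4 on. Hence $\mathcal A_n$ has cycles of all lengths $4,\dots,N$. Acharya, Mütze and Verciani [1] conjectured that almost all lengths occur.

**Theorem 2.** Let $2\le k\le n-2$ and $r=\binom nk/\binom n2$.

(a) $J(n,k)$ has a Hamilton cycle using all colours equally often if and only if $r$ is an integer and $r(n-1)$ is even.

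(b) Suppose $3\le k\le n-3$. Let $\tau$ be any multigraph on $[n]$ with $\binom nk$ edges, even degrees, and all multiplicities within $\sqrt n$ of $r$. Then some Hamilton cycle uses each colour $xy$ exactly $\tau_{xy}$ times.

Thus the parity obstruction for even $n$ applies only when $r$ is odd.

**Theorem 3.** The permutahedron has a Hamilton cycle using each adjacent transposition exactly $n!/(n-1)$ times.

**Theorem 4.** For every odd $n\ge5$ and every $2\le k\le n-2$, the graph $J(n,k)$ has a 1-rainbow cycle.

Theorems 1–3 are existence results, and we do not compute $n_0$.

### Tools and conventions

Associahedra and permutahedra with at least three vertices are Hamiltonian [9, 7]. If a matroid has at least three bases, every edge of its basis exchange graph lies in a Hamilton cycle [6]. This includes Johnson graphs.

Merging cycles along 4-cycles is a standard Gray code technique. Our final corrections follow the idea of the absorption method. "Chernoff's bound" includes its version for sums of indicators with bounded conditional probabilities.

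A quantity is *polynomial* if it is $n^{O(1)}$, *huge* if it is $n^{\omega(1)}$, and *negligible*, written $\mathrm{negl}$, if it is $n^{-\omega(1)}$. We may argue along an arbitrary sequence of instances with $n\to\infty$ and pass to subsequences. Put $s=\lceil\log^2n\rceil$.

## 2. A general balancing theorem

Let $G$ have $N$ vertices and polynomial maximum degree $\Delta$. Its edges are coloured with polynomially many colours. Each colour $c$ carries a probability vector $w(c)$ on a set $E$ of polynomial size. For a subgraph $H$, let $w(H)$ be the sum of these vectors over its edges.

A group $\Gamma$ acts compatibly on $G$, on the colours and on $E$. A colour *belongs to* an orbit $O\subseteq E$ if its vector is supported in $O$. For a set $S$ of orbits, $\mu(S)$ denotes the fraction of $E$ that it covers.

A *cube* is a hypercube subgraph in which two edges have the same colour exactly when they are parallel. These colours are its *directions*. A *switch of type $(c,c')$* is a path through a 3-dimensional cube with colour sequence $c,c',c,c'',c,c',c$. Interchanging $c$ and $c'$ gives a path with the same ends and vertex set. This operation changes $w$ by $2(w(c')-w(c))$.

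A *block structure* is a partition of $V(G)$ into blocks with two properties.

1. Each block is spanned by a Cartesian product $A\square B$, where $A$ is connected and $B$ is a cycle of uniformly huge length. Parallel edges of the product have the same colour. The copies of $A$ are called *layers*, and their subgraphs are called *horizontal*.
2. There is a tree on the blocks, of polynomial maximum degree, in which adjacent blocks are joined by a *ladder*. A ladder consists of horizontal paths $u_1\dots u_t$ and $v_1\dots v_t$ in the two blocks, with $t$ huge and all edges $u_iv_i$ present.

Suppose that $G$ has a block structure and a random partition into cubes whose law is $\Gamma$-invariant. Let $Q$ be the cube containing an independent uniformly random vertex. Let $X_S$ count the directions of $Q$ that belong to orbits in $S$, and put
$$\varphi(S)=1-\mathbb E\,2^{-X_S}.$$
Write $\varphi_*$ for the value of $\varphi$ on the set of all orbits.

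**Proposition 5.** Assume that

- **(H1)** $Q$ is horizontal except with negligible probability;
- **(H2)** $\varphi_*=1-\mathrm{negl}$, and $\varphi(S)\ge\mu(S)+1/(2n)$ for every nonempty proper set $S$ of orbits.

Fix $C$, and call a pair of distinct colours *common* if both are directions of $Q$ with probability at least $n^{-C}$. In each block, prescribe polynomially many horizontal paths, each with an even number of edges, whose projections to $A$ are disjoint.

For a constant $C'$ independent of $\lambda$, there is a cycle $H$ containing the prescribed paths such that
$$\Big\|w(H)-\frac{\lambda N}{|E|}\mathbf 1\Big\|_1\le \mathrm{negl}\cdot\lambda N,$$
and containing at least $n^{-C'}\lambda N$ switches of each common type. These switches are disjoint from one another and from the prescribed paths. This holds in each of the following cases.

(a) $\lambda=1$. In this case $H$ is a Hamilton cycle.

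(b) $2^{\Omega(n)}\le\lambda N\le N$, provided there are polynomially many blocks, each $A$ has polynomial diameter, and $|B|=2^{o(n)}$.

**Proof. Step 1: a random forest with the right mean.** Given an order of the directions of a $d$-dimensional cube, the reflected Gray code is a Hamilton path that uses the $i$th direction $2^{d-i}$ times.

Take an order $\rho$ of the orbits. In each cube, sort the directions according to $\rho$, putting last those that belong to no orbit and breaking ties uniformly at random. Let $Nv_\rho(O)$ be the expected number of edges of the resulting paths whose colours belong to $O$. Then $v_\rho(S)=\varphi(S)$ for every initial segment $S$ of $\rho$.

Any vector $y$ with total $\varphi_*$ and with $y(S)\le\varphi(S)$ for all $S$ is a convex combination of the $v_\rho$. Indeed, given a real function $f$ on the orbits, let $\rho$ sort them by decreasing $f$. Summation by parts gives $\langle f,v_\rho\rangle\ge\langle f,y\rangle$, so no hyperplane separates $y$ from the $v_\rho$. This is Edmonds' greedy argument [3].

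The expected number of cubes is at most $(1-\varphi_*)N$. Therefore, ordering all directions uniformly at random gives $w$ the expected orbit totals $Nu$, up to $\mathrm{negl}\cdot N$, for some probability vector $u$. Put $\delta=1/(4n)$. By (H2), the preceding paragraph applies to
$$y=\varphi_*\,\frac{\mu-\delta u}{1-\delta}.$$
Use uniformly random orders with probability $\delta$, and otherwise use the mixture representing $y$. Delete the edges in cubes that are not horizontal. Split off one end of each path with an even number of vertices.

We obtain a random spanning forest $F$ of horizontal paths, each with an odd number of vertices. Its expected number of components is $\mathrm{negl}\cdot N$. Before the deletions, the expectation of $w$ was constant on orbits. Hence $\mathbb E\,w(F)$ is within $\mathrm{negl}\cdot N$ of $(N/|E|)\mathbf 1$.

If a cube has dimension at least 3 and its first two directions are $c,c'$, its Gray path splits into disjoint switches of type $(c,c')$. Designate these switches. The uniformly random orders ensure that $F$ has in expectation at least $2n^{-C'}N$ designated switches of each common type, for a suitable $C'$.

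**Step 2: weaving a block.** Put $R=\lfloor\sqrt{|B|}\rfloor$. Divide the layers into $R$ *runs* of equal even length, alternating with $R$ *buffers*. We can give each buffer at least $2\Delta+2$ layers while using at most $R(2\Delta+4)$ buffer layers in total.

Assign to each run any spanning forest of $A$ whose components are paths with an odd number of vertices. We claim that $A\square B$ has a Hamilton cycle containing the assigned forest in every layer of every run.

For each path $a_1\dots a_p$ assigned to a run, traverse its copies layer by layer, alternately forwards and backwards. This *snake* starts and ends at copies of $a_1$. Join its ends to the copies of $a_1$ in the two neighbouring buffer layers. In both of those layers add the edges $a_2a_3,a_4a_5,\dots,a_{p-1}a_p$. Finally, take all $B$-edges inside the buffers. The result is a 2-factor.

Properly colour the edges of $A$ with $1,\dots,2\Delta-1$, and number the layers of each buffer from 0. To an edge $aa'$ of colour $j$, associate in each buffer the square over $aa'$ in layers $j,j+1$. These squares are edge-disjoint. Process them in turn. If the two $B$-edges of a square lie on different cycles, replace them by its two horizontal edges, merging the cycles.

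Since $A$ is connected, each buffer now lies in one cycle. The snakes join consecutive buffers, which proves the claim.

**Step 3: case (a).** Greedily choose three consecutive rungs of each ladder. Add the two corresponding rail segments to the prescribed paths, keeping all projections disjoint. In each block, rotate the runs so that no prescribed path lies in a buffer. This is possible because the buffers have negligible density.

To a run containing a prescribed path, assign the projections of all prescribed paths of its block, together with isolated vertices. To every other run assign an independent copy of $F_A$, the restriction of $F$ to a uniformly random layer. Weave the blocks, and merge their cycles using one square in each chosen ladder segment.

The *statistics* of a forest are its numbers of components, of edges of each colour, and of designated switches of each type. Each run contributes at most $\mathrm{negl}\cdot N$ to each statistic, so the totals have variance $\mathrm{negl}\cdot N^2$. Buffers and runs with prescribed paths cover $\mathrm{negl}\cdot N$ vertices. By Chebyshev's inequality, with high probability all totals are within $\mathrm{negl}\cdot N$ of the expected statistics of $F$. This proves (a).

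**Step 4: case (b).** Passing to a subsequence, either $1/\lambda$ is polynomial or $\lambda$ is negligible.

In the first case, select each random run independently with probability $1-\lambda$. In a selected run, replace every snake by the path of $B$-edges between its ends. The estimates in Step 3 give the result.

In the second case, take $R$ independent copies of $F_A$ for each block. Cut their paths into pieces with at most $R$ vertices, which changes the statistics negligibly. Keep each piece independently with probability $\lambda/R$.

Multiply the statistics of the kept pieces by $|B|$ and sum over blocks. Conditional on the copies, the means are with high probability $\lambda$ times the expected statistics of $F$, up to $\mathrm{negl}\cdot\lambda N$, as in Step 3. The conditional variances are at most $2^{o(n)}\lambda N=\mathrm{negl}\cdot(\lambda N)^2$.

The expected number of incidences between a vertex of $A$ and a pair of kept pieces containing it is at most $\lambda^2|A|$. We can therefore delete such vertices at negligible relative cost.

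Choose a connected subgraph $A'\subseteq A$ containing the remaining paths and the projections of all prescribed paths, including the rail segments. This requires polynomially many extra vertices per path, a negligible relative cost overall. Now weave and merge the graphs $A'\square B$ as in Step 3. In all runs without prescribed paths, use the remaining paths together with isolated vertices. ∎

**Remark 6.** The cycle in Step 2 uses each edge of $A$ an even number of times. It uses each edge of $B$ a number of times congruent to $|A|$ modulo 2. Consequently, in case (a), all colour counts are even if every $|A|$ is even and opposite edges of ladder squares have equal colours.

## 3. The permutahedron: proof of Theorem 3

Take $E=[n-1]$, $w(i)=\mathbf 1_i$, and $\Gamma$ trivial.

If the value $n$ is in the left half of a permutation, let its *window* be the last $s$ positions. Otherwise let it be the first $s$ positions. A block consists of the permutations with a given window and a given set of values in that window.

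Let $B$ be a Hamilton cycle on the orders of the window. The factor $A$ is connected: move $n$ to the end of its half, and then permute the other values freely.

Every edge between blocks extends to a ladder, by running through all orders of $s$ consecutive positions away from the windows, the value $n$ and the swapped positions. Blocks with the same window are adjacent as in $J(n-1,s)$. Adding one edge between the two kinds gives a connected graph of polynomial degree on the blocks. So we have a block structure.

Call a colour $i$ *available* at a permutation if positions $i,i+1$ avoid its window and the value $n$. Choose a uniformly random $\Phi\subseteq\{0,\dots,n\}$. Mark an available $i$ if $i\notin\Phi$ and $i-1,i+1\in\Phi$. Marked transpositions commute and preserve availability, so they partition the graph into horizontal cubes.

Each colour is available at a third of the permutations or more, so $\varphi(S)\ge1/48$ for $S\ne\emptyset$. At most $s+2$ colours are unavailable at any permutation. Hence $\mu(S)\ge1/50$ implies $\varphi(S)=1-e^{-\Omega(n)}$. This verifies (H2).

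Any two colours both form common pairs with a third colour chosen away from them and from the windows. Two switches therefore transfer two uses from any colour to any other.

By Proposition 5 and Remark 6, there is a Hamilton cycle whose colour counts are even and within $\mathrm{negl}\cdot n!$ of the even number $n!/(n-1)$. It has enough switches to make all counts exact. ∎

## 4. The associahedron

Colour a flip by its quadrilateral $q$. If $q$ has diagonals $e,f$, put $w(q)=(\mathbf 1_e+\mathbf 1_f)/2$. For a cycle $H$, the entry $w(H)_e$ is then the number of insertions of $e$.

Let $\Gamma$ be the rotation group. Its orbits on diagonals are the cyclic *lengths* $2,\dots,\lfloor n/2\rfloor$. Each has $\mu$-measure $1/(n-3)$ or $2/(n-3)$.

Label the vertices $0,\dots,n-1$ and root triangulations at the edge $(0,n-1)$. A *chord* is a diagonal or a boundary edge. The chord $(i,j)$ with $i<j$ has *span* $j-i$, and the polygon on $i,\dots,j$ lies *beneath* it. A triangle $i<j<l$ has *interval* $[i,l]$ and *lower sides* $(i,j),(j,l)$.

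### 4.1 Blocks

An *anchor* is a triangle $i<j<l$ with $l-i>s$ whose lower sides both have span at most $s$. Every triangulation has one, beneath a chord of least span exceeding $s$. Order all anchors so that those with both lower spans equal to $s$ come first. The block of an anchor $\alpha$ consists of the triangulations whose first anchor is $\alpha$.

Fix a lower side of $\alpha$ of larger span. Retriangulating beneath either lower side changes no anchors. Thus the block is spanned by $A\square B$, where $B$ is a Hamilton cycle on the triangulations beneath the fixed side. We have $|B|=2^{\Theta(s)}$.

We check that $A$ is connected with polynomial diameter. In a triangulation containing $\alpha$, call a triangle an *ancestor* if its interval properly contains that of $\alpha$. Ancestors are not anchors.

Suppose that some triangle outside the subpolygon on the interval of $\alpha$ is not an ancestor. One such triangle lies directly beneath an ancestor, and flipping their common side produces two ancestors. Repeating this, we reach a triangulation in which all outside triangles are ancestors. Each then extends the interval by one boundary edge, to the left or to the right. A flip interchanges consecutive left and right extensions, so all these configurations are connected. We stay in the block throughout and use $O(n^2)$ flips.

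For the ladders, let $\alpha'$ precede $\alpha$, and suppose their intervals are disjoint. Choose a chord $e$ of span $s$ whose interval is disjoint from both. Build a triangulation outwards from $\alpha$ by adding ancestors. Each attaches a boundary edge, the chord $e$, or a lower side of $\alpha'$, and the two lower sides of $\alpha'$ are attached consecutively. Triangulate the remaining regions arbitrarily.

The only anchor is $\alpha$, and one flip creates $\alpha'$ and no other anchor. Varying the triangulation beneath $e$ along a Hamilton path gives a ladder between the two blocks. Any two anchors are disjoint from some third anchor, and there are at most $n^3$ blocks. So we have a block structure satisfying the conditions in Proposition 5(b).

### 4.2 Cubes

A triangle is *special* if it is a rotation of $(0,s,2s)$. Its two sides of length $s$ cut off its *pockets*.

A quadrilateral with cyclically ordered vertices $i,i+p,j,j+p'$, where $p,p'\in\{1,2\}$, is *thin*. It is *level* if $p=p'=1$. The diagonals of a level quadrilateral have the same length, which we call its length. Thin flips neither create nor destroy special triangles.

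A quadrilateral of $T$ is a union of two adjacent triangles. It is *free* if it lies in no pocket of a special triangle of $T$.

Choose a uniformly random set $\Phi$ of diagonals. *Mark* a free thin quadrilateral of $T$ if its sides are boundary edges or lie in $\Phi$, and neither of its diagonals lies in $\Phi$.

Marked quadrilaterals are cells of the dissection $T\cap\Phi$. Flipping one preserves this dissection and the special triangles, and hence all marks. The marked flips therefore partition $\mathcal A_n$ into cubes, with a rotation-invariant law. The cube of $T$ is horizontal whenever $T$ has an anchor with both lower spans equal to $s$.

Let $Y_S(T)$ count the free level quadrilaterals of $T$ with length in $S$. Each is marked with probability at least $2^{-6}$. Among them we can choose $Y_S/25$ that share no sides or diagonals. Thus, for an absolute constant $\theta<1$ and uniformly random $T$,
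$$1-\varphi(S)\le\mathbb E\,\theta^{Y_S}.\tag{1}$$

### 4.3 Random triangulations

In §4.3 and §4.4, $c$ denotes a positive absolute constant whose value may change. The number of triangulations beneath a chord of span $\ell$ is
$$t_\ell=\mathrm{Cat}_{\ell-1}\asymp4^\ell\ell^{-3/2}.$$
For a uniformly random one we use three consequences.

- Any bounded set of noncrossing chords occurs with probability $\ell^{-O(1)}$.
- The smaller lower span of the root triangle equals $a\le\ell/2$ with probability $\asymp a^{-3/2}$. Given this triangle, the two parts beneath it are independent and uniform.
- Condition on a chord $(i,j+1)$ of span $a\ge3$ and on everything outside it. The level quadrilateral $(i,i+1,j,j+1)$ *hangs from* this chord with probability $2t_{a-2}/t_a\ge1/8$.

**Lemma 7.** Let $f$ map rooted triangulations to $[0,1]$. Suppose $f(T)\le f(T')f(T'')$, where $T',T''$ are the parts beneath the root triangle. Let $z_\ell$ be its mean at span $\ell$. If $z_\ell\le1-\eta$ for $m\le\ell<4m$, then $z_\ell\le e^{-c\eta\ell/m}$ for all $\ell\ge m$.

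**Proof.** Take a large absolute constant $K$ and put $\gamma=\eta/(K+4)$. We show by induction that $z_\ell\le e^{-\gamma(K+\ell/m)}$ for $\ell\ge m$. This holds for $\ell<4m$. For $\ell\ge4m$, let $a$ be the smaller lower span of the root triangle. Then
$$\begin{aligned}
e^{\gamma(K+\ell/m)}z_\ell&\le\mathbb E\big[e^{\gamma a/m}\mathbf 1_{a<m}+e^{-\gamma K}\mathbf 1_{a\ge m}\big]\\
&\le1+\frac{2\gamma}m\,\mathbb E[a\mathbf 1_{a<m}]-\frac{\gamma K}2\,\mathbb P(a\ge m).
\end{aligned}$$
The last expectation is $O(\sqrt m)$ and the probability is $\Omega(m^{-1/2})$. So the right side is at most 1 for large $K$. ∎

**Lemma 8.** If all lengths in $S$ exceed $s$, and $s\le m\le n/2$, then
$$1-\varphi(S)\le\exp\Big(-c\,\frac nm\sqrt{|S\cap[2,m]|/m}\Big).$$

**Proof.** All level quadrilaterals with length in $S$ are free. Put $U=(S\cap[2,m])+1$. Consider a random triangulation of span $\ell\ge3m/2$, and fix a middle boundary edge. For $a\in U$, let $I_a$ indicate that some chord of span $a$ has this edge beneath it.

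There are between $a/3$ and $a$ possible such chords, and they cross pairwise. Each occurs with probability $t_at_{\ell-a+1}/t_\ell\asymp a^{-3/2}$. Hence $\mathbb EI_a\asymp a^{-1/2}$. For $a\le b$ in $U$,
$$\mathbb EI_aI_b\le a(b-a+1)\frac{t_at_{b-a+1}t_{\ell-b+1}}{t_\ell}=O\big(a^{-1/2}(b-a+1)^{-1/2}\big).$$
Thus $Z=\sum_{a\in U}\sqrt a\,I_a$ satisfies $\mathbb EZ\ge c|U|$ and $\mathbb EZ^2=O(\sqrt m\,|U|^{3/2})$. By Cauchy–Schwarz, $\mathbb P(Z>0)\ge c\sqrt{|U|/m}$.

A level quadrilateral hangs from the highest such chord with conditional probability at least $1/8$. Apply Lemma 7 at scale $\lceil3m/2\rceil$ to $\theta^Y$, where $Y$ counts level quadrilaterals hanging from chords with span in $U$. Then use (1). ∎

The next lemma rests on an exact way of selecting a uniformly distributed chord from a random triangulation.

**Lemma 9.** Fix $0<\delta<1/10$ and $K$. For every set $F$ of diagonals of length greater than $\delta n$,
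$$\mathbb P(|T\cap F|\ge K)\ge(1+\delta^2/5)\,|F|/D-o(1).$$

**Proof.** Independently of $T$, choose a uniformly random ordered pair $u,v$ of distinct boundary edges. The path of triangles from $u$ to $v$ passes through chords $u=e_0,e_1,\dots,e_h=v$. The third side of the $i$th triangle lies on the left or on the right, and cuts off a rooted triangulation $T_i$ of span $a_i\ge1$.

For fixed $u$, this encodes $(T,v)$ bijectively by a word in $\{\mathrm L,\mathrm R\}^h$ and a sequence $(T_1,\dots,T_h)$ with $\sum a_i=n-2$. Given $h$, the word is therefore uniform and independent of the exchangeable sequence $(a_i)$.

Given all these data, choose $J\sim\mathrm{Bin}(h,1/2)$. By exchangeability, $a_1+\dots+a_J$ has the same law as the sum of the $a_i$ over the letters $\mathrm L$. The latter is the number of boundary edges on the left between $u$ and $v$, which is uniform on $\{0,\dots,n-2\}$. By rotational symmetry, $e_J$ is a uniformly random chord. In particular,
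$$\mathbb P(e_J\in F)=|F|/D-o(1).$$

There are at most $t_{n-2}$ sequences $(T_i)$ of any given length. Hence $\mathbb P(h=j)\le2^j/(n-1)$, and $\mathbb Eh^{-1/2}=o(1)$. Given $T,u,v$, each value of $J$ has probability at most $h^{-1/2}$.

Every $T$ has a chord of span between $\delta n/2$ and $\delta n$, found by descending from the root along larger lower sides. With probability at least $\delta^2/5$, both $u$ and $v$ lie beneath it, and then $e_J\notin F$. Therefore
$$\mathbb P(e_J\in F)\le(1-\delta^2/5)\,\mathbb P(|T\cap F|\ge K)+K\,\mathbb Eh^{-1/2},$$
which proves the lemma. ∎

### 4.4 Verification of (H1) and (H2)

Apply Lemma 7, with $m=2s$ and $\eta=s^{-O(1)}$, to the indicator that no anchor has both lower spans equal to $s$. This gives (H1).

Every quadrilateral beneath a chord of span $s+1$ is free. Otherwise the pocket containing it, and hence the adjoining special triangle, would lie beneath that chord, which is impossible.

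For a length $\ell\le s$, let $Y$ count the chords of span $s+1$ with a level quadrilateral of length $\ell$ beneath them. Lemma 7, with the same $m$ and $\eta=s^{-O(1)}$, shows that $\mathbb E\theta^Y$ is negligible. By (1), $\varphi(S)=1-\mathrm{negl}$ whenever $S$ contains a length at most $s$. This proves (H2) for these sets, including the set of all lengths.

Now let $S\neq\emptyset$ contain only lengths greater than $s$. Write $\mu=\mu(S)$, and fix a sufficiently small absolute $\varepsilon>0$.

**Case $\mu\le\varepsilon$.** Lemma 8 with $m=\lfloor n/2\rfloor$ gives
$$\varphi(S)\ge1-e^{-c\sqrt\mu}\ge2\mu\ge\mu+1/n.$$

**Case $\mu\ge1-\varepsilon$.** Suppose $S$ omits $j$ lengths. Then $s-1\le j\le(1-\mu)n$. Lemma 8 with $m=3j$ gives
$$1-\varphi(S)\le e^{-cn/j}\le j/(2n)\le(1-\mu)/2,$$
which suffices.

**Case $\varepsilon<\mu<1-\varepsilon$.** Fix $\delta>0$ sufficiently small in terms of $\varepsilon$, and put $m=\lfloor2\delta n\rfloor$. If $|S\cap[2,m]|\ge\delta^{5/2}n$, Lemma 8 gives $1-\varphi(S)\le\exp(-c\delta^{-1/4})\le\varepsilon/2$.

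Otherwise, let $F$ consist of the chords $(i,j+1)$ for which $i<j\le n-2$ and $(i,j)$ has length in $S\setminus[2,m]$. Then $|F|/D\ge\mu-3\delta^{5/2}-o(1)$. For each fixed $K$ and large $n$, Lemma 9 gives
$$\mathbb P(|T\cap F|\ge K)\ge\mu+\varepsilon\delta^2/10.$$

Reveal $T$ from the root, two generations of triangles at a time. Each chord of $F$ met at even depth has a level quadrilateral hanging from it with conditional probability at least $1/8$. The same holds at odd depth if we first reveal the root triangle. These quadrilaterals are counted by $Y_S$.

If $|T\cap F|\ge K$, one of the two explorations has at least $K/2$ trials. Chernoff's bound for the first $K/2$ trials gives
$$\mathbb P(|T\cap F|\ge K,\ Y_S<K/32)\le2e^{-cK}.$$
For a sufficiently large fixed $K$, (1) now yields $\varphi(S)\ge\mu+\varepsilon\delta^2/20$. This completes (H2).

### 4.5 Exact counts: proof of Theorem 1(b)

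First we show that switches can make any zero-sum integer correction.

Join two diagonals if they are the diagonals of a thin quadrilateral. The moves $\{i,j\}\to\{i+1,j+1\}$ and $\{i,j\}\to\{i+1,j+2\}$ show that this graph is connected. It contains the odd cycle
$$\{0,5\},\{1,7\},\{3,8\},\{2,7\},\{1,6\}.$$
Hence any diagonals $e,f$ are joined by an even walk of length $O(n^2)$. The alternating sum along this walk expresses $\mathbf 1_e-\mathbf 1_f$ as a sum of $O(n^2)$ vectors $2(w(q')-w(q))$ with $q,q'$ thin.

Given such $q,q'$, take a longest boundary arc avoiding their vertices. In it choose a quadrilateral $q''$ on four consecutive vertices and a vertex $z$, at distance more than $10s$ from each other and from the ends of the arc.

Require $T$ to contain $q$ and $q''$. For each of the two that lies in an arc of length at most $s$, also require the triangle joining its longest side to $z$. This event has probability $n^{-O(1)}$, and it makes both quadrilaterals free. Both are then marked with probability at least $2^{-12}$.

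So $(q,q'')$ is common for a suitable absolute $C$, and so is $(q'',q')$. Each correction $\mathbf 1_e-\mathbf 1_f$ can therefore be made with $O(n^2)$ switches of common types.

To adjust the length, prescribe a path $v_1\dots v_5$ around a horizontal pentagon and a parallel copy $v_1'\dots v_5'$ in the same layer. Such paths exist in the block of the first anchor. Replacing $v_1\dots v_5$ by $v_1v_5$, and $v_2'v_3'$ by $v_2'v_2v_3v_3'$, shortens a cycle by one. Replacing the steps $c,c',c$ of a switch by $c'$ shortens it by two.

Let $\tau$ have entries $\lfloor L/D\rfloor$ or $\lceil L/D\rceil$ and sum $L$. Apply Proposition 5 with
$$\lambda=\min\{1,(1+n^{-K})L/N\},\qquad K=C'+3.$$
The resulting cycle has length at least $L$, and $\|w(H)-\tau\|_1=O(n^{-K}\lambda N)$. Shorten it to length $L$. The same error bound holds, and $\tau-w(H)$ is now an integer vector with sum zero. The shortening and the remaining corrections use $O(n^{2-K}\lambda N)$ switches, fewer than are available of any one common type. ∎

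### 4.6 Small $r$: proof of Theorem 1(a)

Necessity is clear. By (b), it remains to treat $4r\le2^d$, where $d=\lfloor n/30\rfloor$. As in [8], we rotate triangulations with two ears. Here their shape also varies slowly, to record the time.

For $2\le\ell\le n-2$ and $h\equiv\ell\pmod2$, let $(\ell,h)$ represent the diagonal $\{(h-\ell)/2,(h+\ell)/2\}$ modulo $n$. Two pairs represent the same diagonal exactly when they are related by a power of
$$g(\ell,h)=(n-\ell,h+n).$$

A *slice* is a sequence $(h_2,\dots,h_{n-2})$ with $h_\ell\equiv\ell\pmod 2$ and $|h_{\ell+1}-h_\ell|=1$. It lists the diagonals of a two-eared triangulation from one ear to the other. Two slices give the same triangulation exactly when they are related by a power of $g$.

If $h\le h'$ are distinct slices, increasing a lowest entry with $h_\ell<h'_\ell$ by 2 gives another slice. This step is a flip. So there is an increasing flip path from $h$ to $h'$.

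Choose a cycle of length $4r$ in the cube $\{0,10\}^d$. Move a point along it at constant speed with period $rn$, so that each edge takes time $n/4$. At time $t$, define a function $p_t:[2,n-2]\to[0,10]$ as follows. Put $p_t(2)=0$, and let $p_t(2+10j)$ be the point's $j$th coordinate. Interpolate linearly, continue constantly to $n/2$, and reflect about $n/2$.

The value $p_t(\ell)$ is 1-Lipschitz in both $t$ and $\ell$. Let $h^t_\ell$ be the least integer at least $t+p_t(\ell)$ with the parity of $\ell$. Then $h^0\le h^1\le\dots\le h^{rn}=g^rh^0$ are slices. Join them by increasing flip paths.

We have $h^0\le gh^0$, and the pairs above $g^jh^0$ and weakly below $g^{j+1}h^0$ represent each diagonal once. The resulting closed walk therefore inserts every diagonal exactly $r$ times.

It remains to exclude repeated vertices. A slice between $h^t$ and $h^{t+1}$ satisfies
$$0\le h_\ell-t-p_t(\ell)<4.$$
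A repetition other than that of the two ends gives slices $h$ and $g^jh$ at times $t,t'$. Comparing sums of entries shows that we may take $0<j<r$. Since $p_t$ is symmetric,
$$|t'-t-jn+p_{t'}(\ell)-p_t(\ell)|<4\quad\text{for all }\ell.$$
Taking $\ell=2$ gives $|t'-t-jn|<4$, and hence $\|p_{t'}-p_t\|_\infty<8$. But $t,t'$ have cyclic distance more than $n/2$, so the two points lie on disjoint edges of the cube. They differ by 10 in some coordinate, a contradiction. ∎

## 5. Combinations

By complementation, assume $k\le n/2$. Take $E=\binom{[n]}2$ and $w(c)=\mathbf 1_c$.

A closed walk exchanges each element an even number of times. This proves necessity in Theorem 2(a). Sufficiency is in [4] for $k=2$, and follows from (b) for $k\ge3$. We prove (b).

A *twist* is a path $S+a_1,S+a_2,S+a_3,S+a_4$, where $|S|=k-1$. Swapping its inner vertices changes the colour counts by $\pm1$ on the 4-cycle $a_1a_2a_4a_3$ of $K_n$.

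Let $\mathcal U$ be the $\mathbb F_2$-space of graphs on $[n]$ with even degrees and an even number of edges. For a Hamilton cycle $H$, the difference $\tau-w(H)$ lies in $\mathcal U$ modulo 2.

For any set $W$ with $|W|\ge7$, the 4-cycles with at least two vertices in $W$ span $\mathcal U$. To see this, fix $v\in W$. Every member of $\mathcal U$ is a sum of an even number of triangles $vxy$. Any two such triangles can be turned into the same triangle by steps $vxy\to vyv'\to vv'v''$ with new $v',v''\in W$. Each step adds one of the stated 4-cycles.

### 5.1 The case $k\ge s$

Put $\varepsilon=10^{-4}$. Partition $[n]$ into sets $V_1,V_2,V_3$ of size $\lfloor\varepsilon n\rfloor$ and a remainder $W$. Let $\Gamma$ consist of the permutations preserving each part. It has ten orbits on colours. One of them, $O_W$, consists of the pairs inside $W$.

For a $k$-set $T$, put $k_i=|T\cap V_i|$ and $h=k_1+k_2+k_3$. Call $T$ *regular* if every $k_i$ lies in $[\varepsilon k/2,3\varepsilon k/2]$. All but a negligible fraction of the sets are regular. We apply Proposition 5 to the connected graph they induce.

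**Blocks.** Define $i\in\{1,2,3\}$ by $i\equiv\lfloor h/3\rfloor\pmod3$. A block fixes $\lfloor h/3\rfloor$ and $k_i$. Let $B$ be a Hamilton cycle on the $k_i$-subsets of $V_i$.

In the factor $A$, the other two counts and their sum are restricted to intervals. Two feasible pairs of counts can be joined by monotone unit changes and unit transfers. The sets with given counts form a product of Johnson graphs. Thus $A$ is connected.

Every edge between blocks extends to a ladder: vary the intersection with $W$, apart from the exchanged elements, along a Hamilton path. There are polynomially many blocks, so this is a block structure.

**Cubes.** Choose an orbit $O\ne O_W$ uniformly. Take an ordered list of $\lfloor\varepsilon n/3\rfloor$ pairs from $O$ and $\lfloor n/3\rfloor$ pairs from $O_W$, all disjoint. Apply a uniformly random element of $\Gamma$.

Say that $T$ *splits* a pair if it contains exactly one of its elements. Mark all listed $O_W$-pairs split by $T$. Also mark the first listed $O$-pair split by $T$, provided exchanging it is a horizontal edge. Marked exchanges preserve the marks, so we obtain a partition into horizontal cubes.

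Except with negligible probability, a random $k$-set splits $\Omega(k)$ listed pairs of each kind. This follows from Chernoff's bound for a binomial random set of density $k/n$, since conditioning on size $k$ costs a factor at most $n+1$.

The hypergeometric variable $h$ has variance tending to infinity and is asymptotically uniform modulo 9. For at least one residue, $h\equiv1\pmod3$ and the orbit $O$ does not involve $V_i$. An $O$-exchange is then horizontal unless some count is at the end of its allowed range, which has negligible probability.

Hence $\varphi(S)\ge1/180$ for nonempty $S$ not containing $O_W$, while $\mu(S)\le7\varepsilon$. If $O_W\in S$, then $\varphi(S)=1-\mathrm{negl}$. Every orbit has measure $\Omega(1)$, so (H2) holds. By symmetry, every colour forms a common pair with every colour in $O_W$ disjoint from it.

**Completion.** Divide the irregular sets into six classes, according to the first count outside its range and whether it is too large or too small. Each class is defined by lower and upper bounds on the parts of a partition, so it is the set of bases of a matroid.

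Each class has an edge to a regular set. Extend this edge to a ladder by varying the intersection with $W$, and prescribe two consecutive edges of the regular rail. By [6], the class has a Hamilton cycle through a parallel edge of the other rail.

Also prescribe one twist for every 4-cycle with at least two vertices in $W$, extending it by one edge. To make it horizontal, choose $S$ with typical counts, with $h(S)\equiv0\pmod3$, and with $V_i$ disjoint from the 4-cycle. Different intersections with $W$ make all prescribed projections disjoint.

Apply Proposition 5(a) and merge in the six exceptional cycles. We get a Hamilton cycle of $J(n,k)$ with error $\mathrm{negl}\cdot\binom nk$. Use the twists to make all errors even. Two switches transfer two uses between any two colours through a colour in $O_W$, and there are enough switches to remove all errors. ∎

### 5.2 The case $3\le k<s$

Here $\tilde O$ hides powers of $\log n$, and hence powers of $k$. Put
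$$N=\binom nk,\qquad M=\binom n{k-1},\qquad \eta=n^{-1/10}.$$
Note that $r\ge n/4$ and $M=\tilde O(nr)$. For a $(k-1)$-set $S$, let $K_S$ be the clique of all sets $S+x$.

**Step 1: a sparse cycle.** We find a cycle $C_0$ such that every $K_S$ contains a designated edge of $C_0$ and only $\tilde O(1)$ of its vertices. Moreover, each colour occurs $\tilde O(r/n)$ times on the undesignated edges.

Let $S_1,\dots,S_M$ be a Hamilton cycle of $J(n,k-1)$. Successively choose paths
$$S_i+z_i,\quad(S_i\cap S_{i+1})+z_i+z_i',\quad S_{i+1}+z_i,$$
where the distinct elements $z_i,z_i'\notin S_i\cup S_{i+1}$ are uniformly random subject to all three vertices being new. Concatenate these paths cyclically and designate the connecting edges.

As long as each clique contains at most $\sqrt n$ chosen vertices, at least half the choices are allowed. The $i$th path can meet $K_S$ only if
$$j=\min(|S\setminus S_i|,|S\setminus S_{i+1}|)\le2,$$
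and then it does so with conditional probability $O(n^{-j})$. There are $O((kn)^j)$ such indices $i$.

The undesignated colours are $pz_i'$ with $p\in S_i\triangle S_{i+1}$. Each $p$ occurs for at most $2\binom{n-1}{k-2}=\tilde O(r)$ indices, and each value of $z_i'$ has conditional probability $O(1/n)$. Chernoff's bound and a union bound give both required properties.

**Step 2: gadgets.** Fix a template consisting of a $(k-1)$-set $S_0\ni p_1,p_2$ and seven further points $q_1,q_2,a_0,\dots,a_4$. The template path is a switch of type $(p_1q_1,p_2q_2)$ from $S_0+a_0$ to $S_0+a_1$, followed by the twist $S_0+a_1,\dots,S_0+a_4$.

Take $m=\lfloor\eta N\rfloor$ independent uniformly random injections of the template into $[n]$. Discard a copy of the path if it meets $C_0$ or an earlier copy. The remaining copies are *gadgets*. A vertex is *used* if it lies on $C_0$ or on a gadget. With high probability the following hold.

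1. For every set $F$ of at most $k-1$ template points and every $Y\subseteq[n]$ of the same size, $(1\pm\tilde O(\eta))m/\binom n{|F|}$ gadgets map $F$ onto $Y$.
2. Each colour has $\tilde O(\eta^2M)$ edges with both ends used.
3. For every set $Y$ of colours, $\Omega(\eta r\min(|Y|,|E\setminus Y|))$ gadgets have switch type $(c,c')$ with $c\in Y$ and $c'\notin Y$.
4. The twists of the gadgets among the first $\lfloor\eta m\rfloor$ copies span $\mathcal U$. Each colour is affected by $\tilde O(\eta^2r)$ of these twists.

To prove these, note first that before discarding, the counts in property 1 have means at least $m/M\asymp\eta n/k$. Chernoff's bound gives relative error at most $\eta$. In particular, every clique contains $\tilde O(\eta n)$ vertices of copies or of $C_0$.

While this bound holds, the next copy is discarded with probability $\tilde O(\eta)$. This remains true conditional on the images of any set of template points that contains no whole template vertex, because each vertex still has a random element. In particular, we may condition on the image of $F$, on the switch type, or on the four twist points. Properties 1 and 3 now follow from Chernoff's bound. For property 3, the type is a uniformly random ordered pair of disjoint colours, and there are at most $2n^{2j}$ cuts whose smaller side has size $j$.

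For property 2, the clique bound shows that each element lies in $\tilde O(\eta M)$ vertices chosen so far. A new copy is therefore joined to an earlier vertex by a given colour with probability $\tilde O(\eta M/N)$. Over all copies this gives $\tilde O(\eta^2M)$ edges. Edges within $C_0$ or within a single copy contribute $\tilde O(M/n)$.

For property 4, suppose the current span has codimension $j$. Every basis of $\mathcal U$ consisting of 4-cycles has at least $j$ members outside it. Averaging over relabellings of one such basis shows that a random 4-cycle lies outside with probability at least $j/n^2$. Thus $O(n^2\log n)=o(\eta m)$ copies suffice in expectation. Markov's inequality proves the first assertion, and Chernoff's bound proves the second.

**Step 3: a nearly balanced Hamilton cycle.** Fix gadgets with these properties. Assign each gadget to the clique containing its two ends. Assign each unused vertex independently and uniformly to one of its $k$ cliques.

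Let $t_S$ be the number of items, vertices or gadgets, assigned to $K_S$. Insert them into its designated edge in uniformly random order and orientation. This gives a Hamilton cycle $H$. By property 1 and Chernoff's bound,
$$t_S=(1\pm\tilde O(\eta^2))\,t,$$
where $t\sim n/k$ does not depend on $S$.

For $x\notin S$, put $e_S(x)=2$ if $S+x$ is an unused vertex assigned to $K_S$. Put $e_S(x)=1$ if it is an end of the designated edge of $K_S$ or of a gadget assigned to $K_S$. Otherwise put $e_S(x)=0$.

Given the assignment, the insertion in $K_S$ creates an edge of colour $xy$ with probability $e_S(x)e_S(y)/(2t_S)$. The only exception is when $S+x,S+y$ are the two ends of one gadget or of the designated edge. By property 2, this happens for $\tilde O(\eta^2M)$ sets $S$.

Write $\mathbb Ee_S(x)=2/k+\xi_S(x)$. Then $|\xi_S(x)|\le1$, and $\xi_S(x)=0$ unless $S+x$ is used. Fix a colour $xy$.

- By property 1 for single template points, $\sum_{S\not\ni x}\xi_S(x)$ is independent of $x$ up to $\tilde O(\eta^2M)$.
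- Removing the terms with $y\in S$ changes this sum by $\tilde O(M/n)$.
- By property 2, $\sum_{S\not\ni x,y}|\xi_S(x)\xi_S(y)|=\tilde O(\eta^2M)$.

The variables $e_S(x),e_S(y)$, over all $S\not\ni x,y$, concern distinct vertices and so are independent. Hence, with high probability, the sums $\sum_{S\not\ni x,y}e_S(x)e_S(y)$ agree for all colours up to $\tilde O(\eta^2M)$.

Divide by $2t$ and apply Chernoff's bound to the independent insertions. The counts of new edges agree up to $\tilde O(\eta^2r+\sqrt r)=\tilde O(\eta^2r)$. The counts of gadget edges agree to the same accuracy, by property 1 for pairs of template points. The remaining edges of $C_0$ contribute $\tilde O(r/n)$. Since the average count is $r$,
$$\|w(H)-\tau\|_\infty=\tilde O(\eta^2r).$$

**Step 4: exact counts.** Use the twists in property 4 to make $z=w(H)-\tau$ even. The error bound is preserved.

Regard each gadget's switch as a unit-capacity arc $c\to c'$ between colours. Since $\sum_c z_c=0$, every set $Y$ of colours satisfies
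$$\sum_{c\in Y}z_c/2\le\tilde O(\eta^2r)\min(|Y|,|E\setminus Y|).$$
By property 3, this is at most the capacity leaving $Y$. The max-flow min-cut theorem gives an integral flow with net outflow $z_c/2$ at each $c$. Applying the switches on its arcs gives $w(H)=\tau$. This proves Theorem 2. ∎

### 5.3 Proof of Theorem 4

We pass from $(n,k)$ to $(n+2,k+1)$. We maintain a 1-rainbow cycle together with a set $F$ of $(n-1)/2$ vertex-disjoint edges on it. These edges have pairwise disjoint colours, distinct intersections of their ends, and distinct unions of their ends.

For $k=2$, the cycle constructed in [4] is invariant under $\sigma:x\mapsto x+1$, which shifts it by $(n-1)/2$ steps. Take for $F$ the edge of colour $12$ and its images under $\sigma^2,\sigma^4,\dots,\sigma^{n-3}$.

Let $z$ be the element missed by the colours of $F$, and orient the cycle. Choose an edge $(T,T')$ such that

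- its colour avoids $z$;
- it meets no edge of $F$;
- $T'\triangle\{z\}$ is not the intersection or union of the ends of an edge of $F$.

These conditions exclude at most $n-1$, $3(n-1)/2$ and $(n-1)/2$ edges respectively, so such an edge exists for $n\ge7$. For $n=5$, use the cycle
$$15,14,12,25,23,13,34,24,45,35,$$
with $F=\{(15,14),(23,13)\}$ and $(T,T')=(12,25)$.

Introduce new elements $u,v$, and add $v$ to every set. Replace each edge $(S+x,S+y)$ of $F$ by
$$S+xv,\quad S+uv,\quad S+uy,\quad S+ux,\quad S+xy,\quad S+yv.$$
This uses the colours $xu,vy,xy,uy,xv$. Replace $(T,T')$ by
$$T+v,\quad T+u,\quad T'+u,\quad Z,\quad T'+v,$$
where $Z=T'+z$ if $z\notin T'$, and $Z=T'-z+u+v$ otherwise. This uses the old colour together with $uv,uz,vz$. Every colour now occurs exactly once.

Grouping the vertices by their intersections with $\{u,v\}$, the conditions on $F$ and $(T,T')$ show that they are distinct. The edges $(S+uy,S+ux)$, together with $(T+v,T+u)$, form the new set $F$. The induction covers all $2\le k\le(n-1)/2$, and complementation covers the remaining values. ∎
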